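\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\def\SL{SL(2,\mathbb C)}
\def\dd{\partial}
\def\e{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for primitive stability]{Primitive stability: the sharp Bowditch condition and the converse to bounded intersection}
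\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Series and Lee--Xu proved that, for $\SL$ representations of the free group $F_2$, Bowditch's $BQ$-condition is equivalent to primitive stability and implies the bounded intersection property. We sharpen both statements. A representation whose primitive elements are loxodromic is primitive stable as soon as the lower limit of their translation lengths exceeds $\log 3$, and this constant is optimal. For commutator trace $-2$ the optimal constant is $1.087\ldots$, attained by the figure eight knot. The intersection points of palindromic axes have bounded variation if and only if the representation is primitive stable or unitary. Boundedness alone does not suffice, even for faithful purely loxodromic representations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns three conditions on the primitive elements in a representation $\rho\colon F_2=\langle a,b\rangle\to\SL$: Minsky's primitive stability $PS$, Bowditch's condition $BQ$, and the bounded intersection property $BIP$. Our starting point is the following result, due independently to Series and to Lee and Xu.

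\begin{theorem}[\cite{series,LX}, see also \cite{series2}]\label{thm:known}
An irreducible representation satisfies $BQ$ if and only if it satisfies $PS$, and in that case it satisfies $BIP$.
\end{theorem}

We ask how far $BQ$ can be weakened, and how $BIP$ must be strengthened, if each is to characterise $PS$. We first set out the conditions.

Images under $\rho$ are denoted by capitals, so $U=\rho(u)$. \emph{All representations are assumed irreducible}, that is, $\mu=\Tr[A,B]+2\neq4$. An element of $F_2$ is \emph{primitive} if it belongs to a generator pair. Let $\Omega$ be the set of primitive elements modulo conjugation and inversion. Abelianisation identifies $\Omega$ with $\QQ\cup\infty$. We write $\bu$ for the class of $u$ and put $\phi(\bu)=\Tr U$. The real translation length of $U$ in $\HH^3$ is $\ell(U)$.

\subsection{The conditions $PS$ and $BQ$}

A representation is \emph{primitive stable} \cite{minsky} if an orbit map from the Cayley tree of $F_2$ to $\HH^3$ sends the axes of all primitive elements to quasigeodesics with uniform constants. It satisfies the \emph{$BQ$-condition} \cite{bowditch,TWZ} if
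\begin{itemize}
\item[(Q1)] $\phi(\bu)\notin[-2,2]$ for all $\bu\in\Omega$, and
\item[(Q2)] $|\phi(\bu)|\le 2$ for only finitely many $\bu\in\Omega$.
\end{itemize}
Condition (Q1) says that primitive elements have loxodromic images. We shall replace the disk in (Q2) by the set
$$\K=\{x\in\CC:|x-1|\le1\}\cup\{x\in\CC:|x+1|\le1\},$$
which has half its area. We also use the invariant
$$L(\rho)=\liminf_{\bu\in\Omega}\ell(U)\in[0,\infty],$$
the lower limit being taken as $\bu$ leaves finite subsets of $\Omega$. Clearly $PS$ implies $L(\rho)=\infty$. Conversely, given (Q1), Theorem~\ref{thm:known} shows that $L(\rho)>2\log(1+\sqrt2)=1.762\ldots$ implies $PS$; this number is the length corresponding to the trace $2i$. Criteria of the same kind have been obtained by Fl\'echelles~\cite{flechelles} in $\HH^d$, and by Schlich~\cite{schlich} in Gromov hyperbolic spaces, with an explicit threshold depending on the hyperbolicity constant. To our knowledge the optimal threshold in $\HH^3$ was not known.

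\subsection{The conditions $BIP$ and $BVP$}\label{sec:defs}

Suppose that no primitive element has trace $\pm2$. Reduction mod $2$ divides $\Omega$ into three \emph{types}, represented by $a$, $b$ and $ab$. A \emph{colour} $c$ is a pair of distinct types, and corresponds to one of the \emph{basic pairs} $(a,b)$, $(a,ab)$, $(b,ab)$. Let $\Omega_c\subset\Omega$ consist of the classes of these two types, and let $\E_c$ be the complete common perpendicular to the axes of the images of the basic pair.

The primitive elements which are palindromes in the basic pair represent exactly the classes in $\Omega_c$, each class being represented once up to inversion \cite[Proposition 2.1]{series}. The axis of the image of such a palindrome cuts $\E_c$ orthogonally. Sending a class to this intersection point gives a map
$$h_c\colon\Omega_c\to\E_c\cong\RR,$$
a construction which goes back to Gilman and Keen~\cite{GK}.

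\begin{definition}
Let $\rho$ have no primitive trace equal to $\pm2$. It has the \emph{bounded intersection property} $BIP$ if the three maps $h_c$ are bounded. It has the \emph{bounded variation property} $BVP$ if, for each $c$, the sums $\sum_i|h_c(\bu_{i+1})-h_c(\bu_i)|$ are bounded over all finite sequences $\bu_1<\dots<\bu_n$ in $\Omega_c\subset\QQ\cup\infty$.
\end{definition}

Series observed that unitary representations satisfy $BIP$, so that $BIP$ does not imply $PS$. These examples already violate (Q1). In the other direction, Lee and Xu \cite[Theorem II]{LX} proved that $BIP$ implies $PS$ for representations which are discrete and faithful.

\subsection{The main results}

\begin{introthm}\label{thmA}
For a representation $\rho$ satisfying \textup{(Q1)}, the following are equivalent:
\begin{enumerate}
\item $\rho$ is primitive stable;
\item there is a neighbourhood $\N$ of $\K\setminus\{\pm2\}$ such that $\phi(\bu)\in\N$ for only finitely many $\bu\in\Omega$;
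\item $L(\rho)>\log3$.
\end{enumerate}
The constant is optimal: there is a representation which is not primitive stable, although $\ell(U)\ge\log3$ for every primitive $u$.
\end{introthm}

The implication $BQ\Rightarrow PS$ corresponds to the choice $\N=\{|x|\le2\}$. We also show that two thirds of the boundary of $\K$ cannot be dispensed with; see the remark after Proposition~\ref{prop:examples}. In Bowditch's original setting the optimal constant is a little smaller than $\log3=1.098\ldots$.

\begin{introthm}\label{thmB}
Define $\ell_8=1.087\ldots$ by $\cosh\ell_8=(3+\sqrt{13})/4$. A representation with $\Tr[A,B]=-2$ satisfying \textup{(Q1)} is primitive stable if and only if $L(\rho)>\ell_8$. The constant is optimal, as is shown by the fibre group of the figure eight knot complement.
\end{introthm}

By the recent computer-assisted proof of Bowditch's conjecture \cite{TZZ}, which we do not use, `primitive stable' in Theorem~\ref{thmB} may be replaced by `quasifuchsian'. For the different problem of bounding the smallest primitive trace of an arbitrary representation, see \cite{bowditch,palesi}.

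Our other two results concern the second half of Theorem~\ref{thm:known}.

\begin{introthm}\label{thmC}
A representation satisfies $BVP$ if and only if it is either primitive stable or conjugate into $SU(2)$.
\end{introthm}

\begin{introthm}\label{thmD}
There are representations which satisfy $BIP$ and send every non-trivial element of $F_2$ to a loxodromic, but which are not primitive stable. Moreover the set of characters satisfying both $BIP$ and \textup{(Q1)} is not open, and it contains points with infinite stabiliser in $Out(F_2)$.
\end{introthm}

Thus discreteness cannot be omitted from the converse of Lee and Xu. They left open whether the $BIP$ characters form an open set, and whether $Out(F_2)$ acts on them properly discontinuously. Both answers are negative, even after discarding all characters with an elliptic primitive element. We do not determine the optimal length threshold for each individual value of $\mu$, nor whether $PS$ is the whole interior of the $BIP$ locus.

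Section~\ref{sec:farey} collects what we need about the Farey tree. In Section~\ref{sec:sharp} we prove a sharp form of Bowditch's fork lemma and use it to reduce Theorems~\ref{thmA} and~\ref{thmB} to Theorem~\ref{thm:known}. In Section~\ref{sec:bv} we find a signed formula for the increments of $h_c$ and prove Theorem~\ref{thmC}. The sign changes under orientation reversing automorphisms, and in Section~\ref{sec:counter} the resulting cancellation gives Theorem~\ref{thmD}.

\section{Primitive elements, the Farey tree and traces}\label{sec:farey}

For the material in this section see \cite{bowditch,TWZ,series}. The set $\Omega$ is the vertex set of the Farey tessellation $\F$, and also the set of complementary \emph{regions} of the dual trivalent tree $\T$. We identify each edge of $\T$ with its dual in $\F$. Edges correspond to generator pairs $(u,v)$, up to simultaneous conjugation, interchange, and inversion of either entry. We then call $\bu,\bv$ \emph{neighbours}; their two types define the colour of the edge. The regions at the two ends of the edge in $\T$ are the classes of $uv$ and $uv^{-1}$.

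Let $x,y,z,w$ be the traces of $U,V,UV,UV^{-1}$. The triple $(x,y,z)$ determines $\rho$ up to conjugacy, and
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2-xyz=\mu,\qquad z+w=xy.
\end{equation}
In particular, for fixed $\mu$, a bound on $x,y$ gives a bound on $z,w$. Fix a square root $\Delta\ne0$ of $\mu-4$ and put $r=r(u,v)=z-xy/2=(z-w)/2$. Then
\begin{equation}\label{eq:r}
r^2=\Delta^2+\tfrac14(x^2-4)(y^2-4).
\end{equation}

The neighbours of $\bu$, taken in order along its boundary $\dd\bu$, have traces $y_j=\Tr VU^j$, $j\in\ZZ$, which satisfy $y_{j+1}+y_{j-1}=xy_j$. They are bounded if $x\in(-2,2)$, whereas
\begin{equation}\label{eq:nbrs}
y_j=\alpha\lambda^j+\beta\lambda^{-j}\quad\text{with }|\lambda|>1,\qquad\text{if }x\notin[-2,2].
\end{equation}

Translation length is a continuous function of the trace, which we also write as $\ell(x)$. It is given by
\begin{equation}\label{eq:length}
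4\cosh\frac{\ell(x)}2=|x-2|+|x+2|,\qquad 4\cosh\ell(x)=|x^2|+|x^2-4|,
\end{equation}
and $2\sinh(\ell(x)/2)\le|x|\le2\cosh(\ell(x)/2)$.

A \emph{limit trace} of $\rho$ is a finite limit of $\phi(\bu_n)$ for a sequence of distinct regions $\bu_n$. Finally, put $\Omega(M)=\{\bu:|\phi(\bu)|\le M\}$.

\begin{theorem}[{\cite{bowditch}, \cite[Theorem 3.1(2)]{TWZ}}]\label{thm:connected}
For every $M\ge2$, the set $\Omega(M)$ spans a connected subgraph of $\F$.
\end{theorem}

\section{The sharp Bowditch condition}\label{sec:sharp}

\subsection{Forks}

Let $q$ be a vertex of $\T$ with traces $x,y,z\neq0$, and let $e$ be the edge at $q$ which separates the first two regions. Following Bowditch, set $t(q,e)=z/xy$. Define also $H(q)=|x|^2+|y|^2+|z|^2$. If $q'$ is the other end of $e$, then by \eqref{eq:markoff}
\begin{equation}\label{eq:height}
t(q',e)=1-t(q,e),\qquad H(q)-H(q')=|xy|^2\bigl(2\re t(q,e)-1\bigr).
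\end{equation}
Two edges $e,e'$ at $q$ lie on the boundary of a unique region, their \emph{corner}. If its trace is $x$, then $t(q,e)\,t(q,e')=x^{-2}$. The two edges form a \emph{fork} if both factors have real part at least $1/2$, and a \emph{strict fork} if in addition one of the real parts exceeds $1/2$.

Bowditch's bound $|x|\le2$ at a fork follows by taking moduli. Keeping track of real parts gives more. The inequality involved is the one which underlies the parabola theorem for continued fractions~\cite{SW}. We write $\K^\circ$ for the interior of $\K$.

\begin{lemma}\label{lem:fork}
Suppose that $\re t\ge1/2$, $\re t'\ge1/2$ and $tt'=x^{-2}$. Then $x\in\K$. If $x\notin\K^\circ$, then $t=t'$ and $\re t=1/2$.
\end{lemma}

\begin{proof}
For $x\neq0$ we have $x\in\K$ exactly when $|\re x^{-1}|\ge1/2$, with strict inequality exactly on $\K^\circ$. Now
\begin{equation}\label{eq:parabola}
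(\re x^{-1})^2=\frac{|tt'|+\re(tt')}2=\re t\,\re t'+\frac{|t\bar t'|-\re(t\bar t')}2\ge\re t\,\re t'\ge\frac14 .
\end{equation}
Equality throughout requires $t/t'>0$ and $\re t=\re t'=1/2$.
\end{proof}

\begin{lemma}\label{lem:log3}
We have $\ell(x)\le\log3$ on $\K$, with equality at $\xi_0=(4+2\sqrt2\,i)/3$.
\end{lemma}

\begin{proof}
By symmetry assume $|x-1|\le1$. Then $3|x-2|^2+|x+2|^2=4|x-1|^2+12\le16$. By the Cauchy--Schwarz inequality,
$$|x-2|+|x+2|\le8/\sqrt3=4\cosh(\tfrac12\log3).$$
At $\xi_0$ the two summands are $2/\sqrt3$ and $6/\sqrt3$. Now use \eqref{eq:length}.
\end{proof}

\subsection{Rays along which $BQ$ fails}

\begin{proposition}\label{prop:ray}
Suppose that $\rho$ satisfies \textup{(Q1)} but not \textup{(Q2)}, and that $0$ is not a limit trace. Then $\inf|\phi|>0$, and there is a ray in $\T$, with vertices $q_n$ and edges $e_n=[q_n,q_{n+1}]$, which has only finitely many vertices on the boundary of any one region, and for which one of the following holds:
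\begin{itemize}
\item[(a)] $e_{n-1},e_n$ form a strict fork for infinitely many $n$;
\item[(b)] $H(q_n)$ is bounded and $\re t(q_n,e_n)\to1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $0$ is neither a value of $\phi$ nor a limit trace, $\inf|\phi|>0$. Hence $\alpha\beta\ne0$ in \eqref{eq:nbrs}, so the neighbouring traces tend to infinity in both directions round every region. By Theorem~\ref{thm:connected}, $\Omega(2)$ therefore spans an infinite, connected, locally finite graph. Let $\bw_0,\bw_1,\dots$ be a geodesic ray in this graph, and let $f_i$ be the edge of $\T$ between $\bw_i$ and $\bw_{i+1}$.

As $\bw_{i-1}$ and $\bw_{i+1}$ are distinct and are not neighbours, the edges $f_{i-1},f_i$ are disjoint. They are joined by a non-trivial segment of $\dd\bw_i$ containing neither of them. Concatenate these segments, inserting $f_i$ where necessary. There is no backtracking, because $\dd\bw_i\cap\dd\bw_{i+1}=f_i$. We obtain a ray through an endpoint of each $f_i$, so $\liminf H(q_n)<\infty$. Since $H\to\infty$ along the boundary of any region, the ray meets each such boundary in at most a finite segment.

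Put $D_n=H(q_{n+1})-H(q_n)$. By \eqref{eq:height}, if $D_{n-1}\ge0>D_n$ there is a strict fork at $q_n$. So if (a) fails, $H(q_n)$ is eventually monotone, and hence has a finite limit. Then $D_n\to0$, and (b) follows from \eqref{eq:height} and $\inf|\phi|>0$.
\end{proof}

For non-real $\xi$ with $|\xi-1|=1$, let $\rho_\xi$ be the representation in which $A,B,AB$ have traces $\xi,\bar\xi,\bar\xi$. Put $\kappa=\xi\bar\xi=\xi+\bar\xi\in(0,4)$, so that $\mu=\kappa^2-3\kappa$. These characters lie on the classical curve fixed by the monodromy of the figure eight knot, and $\kappa=3$ gives the fibre group of the complete hyperbolic structure, see~\cite{jorgensen}.

\begin{proposition}\label{prop:trichotomy}
Suppose that $\rho$ satisfies \textup{(Q1)} and is not primitive stable. Then at least one of the following holds:
\begin{enumerate}
\item $0$ is a limit trace;
\item $\phi(\bu)\in\K^\circ$ for infinitely many $\bu$;
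\item for some non-real $\xi$ with $|\xi-1|=1$ and some signs $\e,\e'$, the point $\e\xi$ is a limit trace, and $(\e\xi,\e'\bar\xi,\e\e'\bar\xi)$ is a limit of trace triples at vertices of $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) and (2) fail. By Theorem~\ref{thm:known}, (Q2) fails, so Proposition~\ref{prop:ray} applies. The corner of a strict fork has trace in $\K^\circ$ by Lemma~\ref{lem:fork}, so we are in case (b).

For infinitely many $n$ the corners of the ray at $q_n$ and $q_{n+1}$ are different, and are thus the two regions adjacent to $e_n$. Pass to a subsequence of these $n$ along which their traces converge to $x$ and $y$ respectively, and the third trace at $q_n$ converges to $z$. Then $xyz\neq0$, and $x,y$ are limit traces, neither of which lies in $\K^\circ$.

Put $t=z/xy$, so that $\re t=1/2$. By (b) and \eqref{eq:height}, in the limit the ray forms a fork at both ends of the edge. The equality case of Lemma~\ref{lem:fork} gives $x^{-2}=t^2$ and $y^{-2}=(1-t)^2=\bar t^{\,2}$. With $\xi=1/t$ we get $|\xi-1|=1$, $x=\e\xi$, $y=\e'\bar\xi$ and $z=txy=\e\e'\bar\xi$. If $\xi$ were real, then $\xi=2$ and $\mu=4$, which is excluded.
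\end{proof}

\begin{corollary}
Suppose that the traces of $\rho$ are integers in an imaginary quadratic field. Then \textup{(Q1)} alone implies $PS$, unless, up to conjugacy, automorphisms of $F_2$ and the signs of $A,B$, we have $\rho=\rho_\xi$ with $|\xi|^2\in\{1,2,3\}$.
\end{corollary}

\begin{proof}
The ring of integers is discrete and meets $\K^\circ$ only in $\pm1$. So only case (3) can occur, the limit is attained, and $\xi-1$ is a non-real unit.
\end{proof}

\subsection{The extremal representations}

\begin{proposition}\label{prop:examples}
Let $1<\kappa<4$. For $\rho_\xi$, the set $\Omega(2)$ is infinite and each of its members has trace $\xi$ or $\bar\xi$. In particular $\rho_\xi$ satisfies \textup{(Q1)} but not $PS$. If $\kappa=8/3$ or $\kappa=3$, then every primitive element has length at least $\ell(\xi)$.
\end{proposition}

\begin{proof}
Extend the initial triple to a bi-infinite sequence of distinct regions $\bw_n$, any three consecutive ones meeting at a vertex, where $\bw_{-1},\bw_0,\bw_1$ have traces $\bar\xi,\xi,\bar\xi$. By \eqref{eq:markoff} and $\xi\bar\xi=\xi+\bar\xi$, the traces of the $\bw_n$ alternate between $\xi$ and $\bar\xi$. Up to complex conjugation, the neighbours of any $\bw_n$ thus have traces $y_j=y_{1-j}$, where
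$$y_0=y_1=\bar\xi,\qquad y_2=\xi,\qquad y_3=\xi^2-\bar\xi,\qquad y_4=\xi(y_3-1).$$
The indices $j=-1,0,1,2$ belong to $\bw_{n\pm1}$ and $\bw_{n\pm2}$.

The numbers $s_j=y_{j+1}/\xi y_j$ satisfy $\re s_0=1/2$ and $s_{j-1}(1-s_j)=\xi^{-2}$. Since $\xi\notin\K^\circ$, Lemma~\ref{lem:fork} shows inductively that $s_j$ is defined and $\re s_j\ge1/2$ for all $j\ge0$. Equivalently, $|y_{j+1}|\ge|y_{j-1}|$. Hence $|y_j|\ge\min(|y_3|,|y_4|)$ for $j\ge3$. Direct calculation gives
$$|y_3|^2=4+(4-\kappa)(\kappa^2-1),\qquad |y_4|^2=4+(4-\kappa)(\kappa^3+\kappa^2-1).$$
Both exceed $4$, so $\Omega(2)=\{\bw_n:n\in\ZZ\}$ by Theorem~\ref{thm:connected}.

For $\kappa=8/3$ and $\kappa=3$ both exceed $16/3$, so in the same way $\Omega(4/\sqrt3)=\{\bw_n\}$. As $4/\sqrt3=2\cosh(\frac12\log3)$, every other region has length greater than $\log3\ge\ell(\xi)$.
\end{proof}

It follows that any subset of the disk $|x|\le2$ which is symmetric in both coordinate axes, and which can replace that disk in (Q2), must contain all points of $\dd\K$ with $1<|x|<2$.

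\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\rho$ is primitive stable then $L(\rho)=\infty$, so (1) implies (3). By Lemma~\ref{lem:log3}, (3) implies (2) with $\N=\{x:\ell(x)<\log3+\e\}$ for small $\e>0$. Condition (2) excludes all three cases of Proposition~\ref{prop:trichotomy}, and so implies (1). Finally $|\xi_0-1|=1$ and $|\xi_0|^2=8/3$, so $\rho_{\xi_0}$ is the required example.
\end{proof}

\subsection{Commutator trace $-2$}

When $\mu=0$ we can make use of all three regions at a fork.

\begin{lemma}\label{lem:cusped}
Let $x^2+y^2+z^2=xyz\neq0$, and suppose that $t=z/xy$ and $t'=y/xz$ have real parts at least $1/2$. Then one of $\ell(x),\ell(y),\ell(z)$ is at most $\ell_8$.
\end{lemma}

\begin{proof}
Put $\omega=2\cosh\ell_8=(3+\sqrt{13})/2$, so that $\omega^2-4=3(\omega-1)>6$. By \eqref{eq:length}, $\ell(x)\le\ell_8$ exactly when $x^2$ lies in the filled ellipse
$$E=\{Z:|Z|+|Z-4|\le2\omega\}=\{Z:\omega|Z|-2\re Z\le\omega^2-4\}.$$
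Suppose $x^2\notin E$. Write $p=tt'=x^{-2}=|p|e^{i\theta}$ and $k=2\cos\theta$. After complex conjugation we may assume $0\le\theta<\pi$. Our supposition reads $|p|<(\omega-k)/(\omega^2-4)$.

Write $t=\alpha+i\beta$, $t'=\alpha'+i\beta'$ and $t+t'=1+2\e+2i\eta$, where $\e\ge0$. By \eqref{eq:parabola} and $(2\alpha-1)(2\alpha'-1)\ge0$,
\begin{equation}\label{eq:p}
|p|(2+k)\ge4\alpha\alpha'\ge1+4\e .
\end{equation}
Therefore
$$0\le4\e<\frac{(\omega-k)(2+k)}{\omega^2-4}-1=\frac{(1-k)(k+3-\omega)}{\omega^2-4}.$$
It follows that $0<\omega-3<k<1$ and $4\e<(1-k)/6$. Also
$$\alpha\alpha'-\beta\beta'=\re p<\frac{k(\omega-k)}{2(\omega^2-4)}<\frac16,$$
so $\beta\beta'>0$. Since $\im p>0$, both $\beta$ and $\beta'$ are positive. Using $\alpha,\alpha'\le\frac12+2\e$ and \eqref{eq:p}, we get
$$(1+4\e)\eta\ge\alpha\beta'+\alpha'\beta=\im p=\tfrac12|p|(2+k)\tan\tfrac\theta2\ge\tfrac12(1+4\e)\tan\tfrac\theta2 .$$
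Thus $4\eta^2\ge(2-k)/(2+k)>(2-k)/3$.

Now $x/yz=1-t-t'$, so $P=\frac12(y^{-2}+z^{-2})$ equals $\frac12(t+t')(1-t-t')$. The estimates above give
\begin{equation}\label{eq:P}
\re P=2\eta^2-\e-2\e^2>\frac16,\qquad-\im P=(1+4\e)\eta>\frac1{2\sqrt3}.
\end{equation}

The point $Z_0=3e^{i\pi/3}$ lies on $\dd E$, and $Z_0^{-1}=\frac16-\frac i{2\sqrt3}$. The inward normal at $Z_0$ bisects the angle at $Z_0$ of the triangle $0,Z_0,4$, and this angle is less than $2\pi/3$. Hence the point $C$ on the normal which is equidistant from $0$ and $Z_0$ satisfies $0<\arg C<\pi/3$. In particular $C$ lies between $Z_0$ and the point $C'$ where the normal meets $\RR$. On $\dd E$, the function $|Z-C'|^2$ is a convex quadratic in $\re Z$ which is critical at $\re Z_0$. So the disk about $C'$ through $Z_0$ lies in $E$, and therefore so does the disk about $C$ through $Z_0$.

A point $Z\neq0$ lies in this last disk exactly when $\re(C/Z)\ge1/2$. By \eqref{eq:P}, $\re(CP)>\re(C/Z_0)=1/2$. Hence $y^2$ or $z^2$ lies in $E$.
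\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose $\rho$ is not primitive stable; we must show $L(\rho)\le\ell_8$. If $0$ is a limit trace then $L(\rho)=0$. Otherwise take the ray of Proposition~\ref{prop:ray}. In case (a) apply Lemma~\ref{lem:cusped} at each fork, and in case (b) apply it to a limit of the triples at the $q_n$. Each region contains only finitely many $q_n$ in its boundary, so in both cases $L(\rho)\le\ell_8$.

For $\xi=(3+i\sqrt3)/2$ we have $\kappa=3$, $\mu=0$ and $\xi^2=Z_0$, so $\ell(\xi)=\ell_8$. Optimality now follows from Proposition~\ref{prop:examples}.
\end{proof}

\section{Primitive stability and bounded variation}\label{sec:bv}

In this section no primitive element has trace $\pm2$. For a generator pair, let $\det(u,v)=\pm1$ be the determinant of its image in $\ZZ^2$. Let $\F_c$ be the graph with vertex set $\Omega_c$ formed by the Farey edges of colour $c$.

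\subsection{The increments of $h_c$}

\begin{lemma}\label{lem:increment}
The graph $\F_c$ is connected. For a suitable orientation of $\E_c$, every generator pair $(u,v)$ of colour $c$ satisfies
\begin{equation}\label{eq:increment}
h_c(\bu)-h_c(\bv)=\frac{\det(u,v)}2\log\left|\frac{r(u,v)+\Delta}{r(u,v)-\Delta}\right|.
\end{equation}
\end{lemma}

\begin{proof}
Starting from the basic pair, repeatedly apply the moves which replace $(u,v)$ by one of
$$(u^{-1},v),\qquad(u,v^{-1}),\qquad(u,uvu),\qquad(vuv,v).$$
The resulting pairs are generator pairs consisting of palindromes. On $\ZZ^2$ the moves generate the level $2$ subgroup of $GL(2,\ZZ)$, so every edge of $\F_c$ arises, and $\F_c$ is connected. Inverting one generator changes the sign of both $\det(u,v)$ and $r(u,v)$, and interchanging the generators changes the sign of both sides of \eqref{eq:increment}. So it suffices to treat the pairs just constructed.

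Normalise $\E_c$ to run from $0$ to $\infty$. The images of the basic pair then have equal diagonal entries. The moves preserve this property, since
\begin{equation}\label{eq:CH}
UVU=\Tr(UV)\,U-V^{-1}.
\end{equation}
Write $U=\left(\begin{smallmatrix}x/2&\beta_U\\ \gamma_U&x/2\end{smallmatrix}\right)$, and similarly for $V$. The fixed points of $U$ are $\pm\sqrt{\beta_U/\gamma_U}$, so $h_c(\bu)=\frac12\log|\beta_U/\gamma_U|$. Moreover $r=\beta_U\gamma_V+\gamma_U\beta_V$.

The quantity $\det(u,v)(\beta_U\gamma_V-\gamma_U\beta_V)$ is unchanged by the moves, by \eqref{eq:CH}, and its square is $\Delta^2$, by \eqref{eq:r}. Reversing $\E_c$ interchanges $\beta$ and $\gamma$, so we may assume that it equals $\Delta$. Then $2\beta_U\gamma_V=r+\det(u,v)\Delta$ and $2\gamma_U\beta_V=r-\det(u,v)\Delta$, which gives \eqref{eq:increment}.
\end{proof}

For an edge $e=(\bu,\bv)$ of colour $c$, put $\delta(e)=|h_c(\bu)-h_c(\bv)|$. From \eqref{eq:increment} and \eqref{eq:r} we recover an estimate of the kind obtained from right angled hexagons in \cite{LX,series2}:
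\begin{equation}\label{eq:delta}
\sinh\delta(e)\le\frac{|\Delta|}{|r^2-\Delta^2|^{1/2}}=\frac{2|\Delta|}{|x^2-4|^{1/2}\,|y^2-4|^{1/2}}.
\end{equation}

By a \emph{polygon} we mean the union of the Farey triangles dual to the vertices of a possibly infinite subtree of $\T$, together with their sides and ideal vertices. \emph{A shortest path in $\F_c$ between two vertices of a polygon stays in that polygon.} Indeed an excursion would begin and end at the two endpoints of a boundary edge. That edge would then have colour $c$ and would give a shorter path.

For $\bx\in\Omega$ with neighbouring traces $y_j$, put $\wt(\bx)=\sum_{j\in\ZZ}(1+|y_j|)^{-1}$. The next lemma adapts Bowditch's Fibonacci growth argument so as to allow $\Omega(M)$ to be infinite.

\begin{lemma}\label{lem:sum}
Suppose that $M>2$ and $\inf_\Omega|\phi^2-4|>0$. There is a constant $C$ such that every polygon $\Pi$ with a vertex in $\Omega(M)$ satisfies
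$$\sum_{e\subset\Pi}\delta(e)\le C\sum_{\bx\in\Pi\cap\Omega(M)}\wt(\bx).$$
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, an edge with traces $x,y$ has $\delta(e)\le C_1(1+|x|)^{-1}(1+|y|)^{-1}$ for a constant $C_1$. This deals with edges having an endpoint in $\Omega(M)$.

From any other edge $e\subset\Pi$, move through triangles of $\Pi$ towards a vertex in $\Omega(M)$, stopping at the first triangle which has a vertex $\bx\in\Omega(M)$. Its other vertices $\by,\by'$ have traces $|y|,|y'|>M$, and $e$ lies in the closed half plane $W$ bounded by $(\by,\by')$ which does not contain $\bx$.

We claim that for every edge of $W$, with traces $y_1,y_2$ say, we have $|y_1|,|y_2|>M$, and the third trace $z$ on the side away from $\bx$ satisfies $|z|\ge|y_1y_2|/2$. For the first edge this holds because $|\phi(\bx)|\le M\le|yy'|/2$. It passes from $(y_1,y_2)$ to $(y_1,z)$ because $|y_2|\le|z|\le|y_1z|/2$, and likewise to $(z,y_2)$. This proves the claim.

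Give $\by,\by'$ the coordinates $(1,0),(0,1)$, and label the other vertices of $W$ by Farey addition. By the claim, the trace at $(m,n)$ has modulus at least $2|y/2|^m|y'/2|^n$. Each edge of $W$ is determined by the sum $(m,n)$ of its endpoints, where $m,n\ge1$, and the product of its two traces has modulus at least $|yy'|(M/2)^{m+n-2}$. Hence
$$\sum_{e\subset W}\delta(e)\le\frac{C_1}{(1-2/M)^2\,|yy'|}.$$
Summing over $\bx$ and over its pairs of consecutive neighbours outside $\Omega(M)$ gives the result.
\end{proof}

\subsection{Limits of trace triples}

\begin{lemma}\label{lem:real}
Suppose that $\rho$ satisfies $BVP$, and that the trace triples at distinct vertices $q_n$ of $\T$ converge in $\CC^3$. Then the limit is real and $\mu<4$. If one coordinate of the limit lies in $[-2,2]$, then all three lie in $(-2,2)$.
\end{lemma}

\begin{proof}
Work in the disk model. After passing to a subsequence, the triangles dual to $q_n$ shrink to a point $\lambda$ of the circle. The two sides of each which face away from the centre cut off short arcs, and one further Farey subdivision turns these into four arcs. At least one of the four closed arcs, say $I_n$, misses $\lambda$. A function of bounded variation has one-sided limits at every point, so the oscillation of each $h_c$ on $I_n\cap\Omega_c$ tends to zero.

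Within bounded distance of $q_n$ in $\T$ there is a vertex $q_n'$ whose three regions lie in the interior of $I_n$. All their neighbours then lie in $I_n$. Along a further subsequence, the triple at $q'_n$ is obtained from the one at $q_n$ by a fixed composition of permutations and involutions $(x,y,z)\mapsto(x,y,xy-z)$. So these triples converge, to $(x,y,z)$ say, and for the first assertion it suffices to show that $(x,y,z)$ is real and $\mu<4$.

Consider the character given by $(x,y,z)$. By \eqref{eq:increment}, each edge on the boundary of one of its three initial regions satisfies $|r+\Delta|=|r-\Delta|$, that is, $r\in i\Delta\RR$. Round the first region, these values are $r_j=(y_{j+1}-y_{j-1})/2$, and they obey $r_{j+1}+r_{j-1}=xr_j$. So $x$ is real unless all $r_j$ vanish. The same applies to $y$ and $z$.

If for none of the three regions all the $r_j$ vanish, the triple is real. Then $i\Delta\RR$ contains a non-zero real number, so $\mu-4=\Delta^2<0$. Suppose instead that all $r_j$ vanish round the first region. Then $y_{j+1}=y_{j-1}=xy_j/2$, while $x^2\ne4$ by \eqref{eq:r}. Hence the triple is $(x,0,0)$ and $\mu=x^2$. The edge between the other two regions has $r=\pm x$, so $x^2/(x^2-4)\le0$. Thus $0\le x^2<4$, as required.

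Finally, by \eqref{eq:r}, any two coordinates $x,y$ of a real triple with $\mu<4$ satisfy $(x^2-4)(y^2-4)>0$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $\rho$ is unitary, then no primitive element has trace $\pm2$, by irreducibility. Every $r$ is real and $\Delta$ is imaginary, so each $h_c$ is constant by Lemma~\ref{lem:increment}.

Suppose $\rho$ is primitive stable. Then $\Omega(M)$ is finite for all $M$, so $\alpha\beta\neq0$ in \eqref{eq:nbrs} and every $\wt(\bx)$ is finite. Lemma~\ref{lem:sum}, applied to the whole tessellation with $M$ large, gives $\sum_e\delta(e)<\infty$. Given $\bu_1<\dots<\bu_n$ in $\Omega_c$, join each $\bu_i$ to $\bu_{i+1}$ by a shortest path in $\F_c$. Fix an edge $e$. If the arc $[\bu_i,\bu_{i+1}]$ misses the four vertices of the two triangles containing $e$, then its endpoints lie in a polygon which does not contain $e$, and so the $i$th path avoids $e$. Hence $e$ is used at most eight times, and the variation of $h_c$ is at most $8\sum_e\delta(e)$.

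Conversely, suppose that $\rho$ satisfies $BVP$ and is not primitive stable, so that $BQ$ fails. Either some primitive element is elliptic, or $\Omega(2)$ is infinite and connected. In both cases there are infinitely many vertices whose triples are uniformly bounded and have a coordinate of modulus at most $2$. By Lemma~\ref{lem:real}, these triples accumulate at a point of $(-2,2)^3$, and $\mu<4$. On this cube $|xyz|\le x^2+y^2$, so also $\mu\ge0$.

Call a vertex \emph{small} if its three traces have modulus less than $2$. We have just seen that there are infinitely many small vertices. Only finitely many edges join a small vertex to one which is not small. For otherwise, along a subsequence of such edges, the triples at both ends would converge; by Lemma~\ref{lem:real} both limits would lie in $(-2,2)^3$, a contradiction.

Consequently all vertices on one side of some edge of $\T$ are small. Choose a vertex far enough on that side for the boundaries of its three regions to consist of small vertices. If one of these regions had trace $x\notin[-2,2]$, then \eqref{eq:nbrs} would force all neighbouring traces to vanish, giving the contradiction $x^2=\mu\in[0,4)$. So the triple lies in $[-2,2]^3$. Such a triple with $\mu<4$ is the character of an $SU(2)$ representation, see \cite{goldman}.
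\end{proof}

\section{Bounded intersection without primitive stability}\label{sec:counter}

To prove Theorem~\ref{thmD} we construct a character fixed by a hyperbolic automorphism of determinant $-1$, together with a piece of its stable manifold. The traces are controlled by taking $\Delta$ large. This is in the spirit of Casdagli's analysis of the Fibonacci trace map at strong coupling~\cite{casdagli}, although our $\Delta$ will be far from real.

\subsection{The construction}

Define polynomials by $C_j(2\cos\theta)=\cos j\theta$ and $S_j(2\cos\theta)=\sin j\theta/\sin\theta$. With $x=\Tr U$ we have $U^j=C_j(x)I+S_j(x)(U-\frac x2I)$. Hence, with $y=\Tr V$ and $r=r(u,v)$,
\begin{equation}\label{eq:twist}
\begin{split}
\Tr VU^j&=C_j(x)\,y+S_j(x)\,r,\\
r(u,vu^j)&=C_j(x)\,r+\tfrac14S_j(x)(x^2-4)\,y.
\end{split}
\end{equation}
We use the following sequences of period three:
$$\begin{array}{c|ccccc}
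n\bmod3& m_n&\nu_n&\tau_n&\sigma_n&d_n\\ \hline
1&3&-1&1&1&-\sqrt2\\
2&4&\sqrt2&-1&-1&-(1+\sqrt2)/4\\
0&4&-\sqrt2&-1&1&(1-\sqrt2)/4
\end{array}$$
Since $S_3=x^2-1$ and $S_4=x^3-2x$, the number $\nu_n$ is a simple zero of $S_{m_n}$. Moreover
$$\tau_n=C_{m_n}(\nu_n),\qquad\sigma_n=\tau_n\sigma_{n-1},\qquad d_n=\sigma_{n-1}\frac{\nu_{n+1}-\tau_n\nu_{n-1}}{S_{m_n}'(\nu_n)}.$$

Define $u_n$, $n\in\ZZ$, by $u_0=a$, $u_1=b$ and $u_{n+1}=u_{n-1}u_n^{m_n}$. Consecutive terms form generator pairs, and there is an automorphism $\psi$ with $\psi(u_n)=u_{n+3}$ for all $n$. It acts on $\ZZ^2$ by $\left(\begin{smallmatrix}4&17\\13&55\end{smallmatrix}\right)$, which has determinant $-1$ and has order $3$ mod $2$. Given a representation, write $x_n=\Tr U_n$ and $r_n=r(u_n,u_{n+1})$.

\begin{lemma}\label{lem:construct}
For small $s\in\CC\setminus\{0\}$ and $|\zeta-7|<1$ there are characters $\rho^*_s$ and $\rho_{s,\zeta}$, holomorphic in the parameters and having $\Delta=1/s$, such that:
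\begin{enumerate}
\item $\rho_s^*$ is fixed by $\psi$, and has $x_n^*=\nu_n+d_ns+O(s^2)$ for $n\in\ZZ$;
\item $\rho_{s,\zeta}$ has $x_0=\zeta$ and $x_n=\nu_n+d_ns+O(s^2)$ for $n\ge1$, uniformly in $n$ and $\zeta$, except that $d_1$ is replaced by $(\zeta-\sqrt2)/2$;
\item $|x_n-x_n^*|+|r_n-r_n^*|=O(2^{-n})$ as $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|,|y|\le9$, let $R(x,y)$ be the square root near $1$ of $1+\frac14s^2(x^2-4)(y^2-4)$. Let $g_n$ be the local inverse of $S_{m_n}$ with $g_n(0)=\nu_n$. Consider the equations
\begin{equation}\label{eq:fixed}
x_n=g_n\!\left(\sigma_{n-1}\,s\,\frac{x_{n+1}-C_{m_n}(x_n)x_{n-1}}{R(x_{n-1},x_n)}\right).
\end{equation}
For arguments of modulus at most $9$, the right side is $\nu_n+O(s)$ and its partial derivatives are $O(s)$. For small $s$ it therefore defines a contraction, with constant $1/2$ in the supremum norm, of the set of sequences with $|x_n-\nu_n|\le1$. This holds both for $n\in\ZZ$, and for $n\ge1$ with $x_0=\zeta$ held fixed. Let $(x_n^*)$ and $(x_n)$ be the respective fixed points.

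These are bounded and holomorphic in the parameters, including at $s=0$. The expansions follow by differentiating \eqref{eq:fixed} at $s=0$. By uniqueness, $(x_n^*)$ has period three. The numbers $E_n=\sup_{j\ge n}|x_j-x_j^*|$ satisfy $E_n\le E_{n-1}/2$ for $n\ge1$, so $E_n=O(2^{-n})$.

For either sequence put $r_n=\sigma_nR(x_n,x_{n+1})/s$, and take the character with $\Tr A=x_0$, $\Tr B=x_1$ and $r(a,b)=r_0$. It has $\Delta^2=s^{-2}$ by \eqref{eq:r}. Suppose inductively that the pair $(u_{n-1},u_n)$ has invariants $x_{n-1},x_n,r_{n-1}$. Then \eqref{eq:twist} and \eqref{eq:fixed} give $\Tr U_{n+1}=x_{n+1}$. By \eqref{eq:r}, $r(u_n,u_{n+1})=\pm r_n$. By \eqref{eq:twist} this number equals $\tau_n\sigma_{n-1}/s+O(1)$, so the sign is $+$. Thus the character realises the sequence for all $n\ge0$, and (3) follows. In the periodic case $(u_3,u_4)$ and $(u_0,u_1)$ have the same invariants, so the character is fixed by $\psi$ and realises the sequence for all $n\in\ZZ$.
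\end{proof}

\subsection{The small traces}

From now on $|\arg s-\pi/2|<\pi/4$, and $M=2.1$. Put $w_{n,k}=u_{n-1}u_n^{km_n}$, so that $w_{n,0}=u_{n-1}$ and $w_{n,1}=u_{n+1}$. Let $\Sigma$ consist of the regions
$$\bu_n,\qquad\text{and}\qquad\bw_{n,k}\quad\text{with }3\mid n,\ k\in\{-1,2,3,\dots,8\}.$$
Here $n$ ranges over $\ZZ$ in the case of $\rho_s^*$, and over $n\ge1$ in the case of $\rho_{s,\zeta}$.

\begin{lemma}\label{lem:core}
For all sufficiently small $|s|$, both $\rho_s^*$ and $\rho_{s,\zeta}$ have $\Omega(M)=\Sigma$, and satisfy \textup{(Q1)} but not \textup{(Q2)}. For each of them, $\inf_\Omega|\phi^2-4|>0$ and $\sup_\Sigma\wt<\infty$.
\end{lemma}

\begin{proof}
We have $\Tr U_n^{m_n}=2C_{m_n}(x_n)=2\tau_n+O(s^2)$, because $\nu_n$ is a critical point of $C_{m_n}$. The trace recursion in $k$ gives, for fixed $k$,
$$\tau_n^k\Tr W_{n,k}=(1-k)x_{n-1}+k\tau_nx_{n+1}+O(s^2).$$
As $s\to0$, the right side tends to
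$$(2k-1)\sqrt2,\qquad k(1+\sqrt2)-1,\qquad k+(1-k)\sqrt2$$
for $n\equiv1,2,0$ respectively. The one exception is $n=1$ for $\rho_{s,\zeta}$, where the limit is $\sqrt2+(1-k)(\zeta-\sqrt2)$; this has modulus greater than $3$ for $k\neq1$. The first two limits displayed have modulus greater than $3$ for $k\ne0,1$. The third lies in $(-2,2)$ for $-1\le k\le8$, and has modulus greater than $2.2$ otherwise. Hence for each fixed $k$ and small $s$,
\begin{equation}\label{eq:progression}
\bw_{n,k}\in\Sigma\quad\text{or}\quad|\Tr W_{n,k}|>M.
\end{equation}

Suppose $3\mid n$ and $k\in\{-1,2,\dots,8\}$. The coefficient of $s$ in $\tau_n^k\Tr W_{n,k}$ is $(k-1)(1+\sqrt2)/4+k\sqrt2$, which is not zero. The limit $k+(1-k)\sqrt2$ has a Galois conjugate outside $[-2,2]$, so it is not a zero of any $S_j$ with $j\ne0$.

Thus each $\bx\in\Sigma$ has trace $x=\nu+ds+O(s^2)$, where $\nu$ belongs to a finite subset of $(-2,2)$, and $d$ is bounded away from zero and makes an angle less than $\pi/12$ with the real axis. Writing $x=2\cos\theta$, we deduce that $|x|<1.95$ and $|\im\theta|\ge\gamma|s|$ for a constant $\gamma>0$.

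Number the neighbouring traces $y_j$ of $\bx$ so that $y_0=x_{n-1}$ if $\bx=\bu_n$, and $y_0=x_n$ if $\bx=\bw_{n,k}$. Then $|y_0|\le8$, and the corresponding edge has $r=\pm1/s+O(s)$. Using \eqref{eq:twist} and $|\cos j\theta|\le1+|\sin j\theta|$, we find for small $s$ that
\begin{equation}\label{eq:growth}
|y_j|\ge\frac{|\sin j\theta|}{2|s|}-8\ge\frac{\sinh(\gamma|js|)}{2|s|}-8\ge\frac{\gamma|j|}2-8 .
\end{equation}
So there is $J$, independent of $s$, $\zeta$ and $\bx$, with $|y_j|>M$ for $|j|\ge J$. If $|j|<J$ and $S_j(\nu)\neq0$, the first inequality gives $|y_j|>M$ once $s$ is small. For $\bx=\bw_{n,k}$ this leaves only the neighbour $\bu_n\in\Sigma$. For $\bx=\bu_n$ it leaves finitely many indices $j=km_n$, which are covered by \eqref{eq:progression}.

We have shown that $\Sigma\subset\Omega(M)$, and that any neighbour of a member of $\Sigma$ which lies in $\Omega(M)$ lies in $\Sigma$. By Theorem~\ref{thm:connected}, $\Omega(M)=\Sigma$. The set $\Sigma$ is infinite, and its traces are non-real and of modulus less than $1.95$. This gives (Q1), the failure of (Q2), and the bound on $|\phi^2-4|$. For fixed $s$, the middle bound in \eqref{eq:growth} shows that $\wt$ is bounded on $\Sigma$.
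\end{proof}

\subsection{Cancellation along the hyperelliptic axes}

\begin{proposition}\label{prop:bip}
For $s$ as in Lemma~\ref{lem:core}, both $\rho_s^*$ and $\rho_{s,\zeta}$ satisfy $BIP$.
\end{proposition}

\begin{proof}
Put $\Psi=\psi^6$. Let $\Pi_0$ be the polygon between the Farey edge $({\bf a},{\bf b})$ and its image under $\Psi$, and put $\Pi_k=\Psi^k\Pi_0$. The matrix of $\Psi$ is positive and its fixed slopes are irrational, so the $\Pi_k$, $k\in\ZZ$, tile $\F$.

The set $\Sigma$ is contained in finitely many $\Psi$-orbits, so each $\Pi_k$ contains a bounded number of its members. Also $\bu_{18k+1}\in\Pi_k$. By Lemmas~\ref{lem:sum} and~\ref{lem:core}, $\sum_{e\subset\Pi_k}\delta(e)$ is bounded uniformly for $k\ge0$. Since shortest paths stay in polygons, so is the oscillation of $h_c$ on $\Pi_k$. In the case of $\rho_{s,\zeta}$, the polygon $\bigcup_{k<0}\Pi_k$ meets $\Sigma$ in a finite set containing $\bu_1$, so $h_c$ is bounded there too.

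Consider first $\rho_s^*$. The automorphism $\psi^3$ preserves all types and all traces, and changes the sign of $\det(u,v)$. By Lemma~\ref{lem:increment}, $h_c\circ\psi^3+h_c$ is constant on $\Omega_c$. Hence $h_c\circ\Psi=h_c$. Being bounded on $\Pi_0$, the map $h_c$ is bounded.

Now consider $\rho=\rho_{s,\zeta}$. Choose $\bv\in\Omega_c\cap\Pi_0$ and a path in $\F_c$ from $\bv$ to $\Psi\bv$. Summing \eqref{eq:increment} along the translates of this path, and using $\det\Psi=1$, we can write
$$h_c(\Psi^{k+1}\bv)-h_c(\Psi^k\bv)=G(\rho\circ\Psi^k),$$
where $G$ is a fixed function of the character. It is smooth near $\rho_s^*$, since $r\neq\pm\Delta$ there by \eqref{eq:r}. By the previous paragraph $G(\rho_s^*)=0$. By Lemma~\ref{lem:construct}(3), the characters $\rho\circ\Psi^k$ converge exponentially fast to $\rho^*_s$. So these increments are summable, and $h_c(\Psi^k\bv)$ is bounded for $k\ge0$. Together with the bounds on oscillation, this shows that $h_c$ is bounded.
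\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\X_\mu\subset\CC^3$ be the cubic surface defined by the first equation in \eqref{eq:markoff}, where $\mu=4+s^{-2}$. It is smooth and irreducible. Let $f$ be the automorphism of $\X_\mu$ induced by $\Psi$. Since $\Psi$ is a hyperbolic element of the level $2$ subgroup, $f$ preserves a holomorphic area form up to sign, and leaves no algebraic curve invariant \cite[\S2.2 and \S3.1]{cantat}.

By the first fact, the product of the eigenvalues of $Df$ at the fixed point $\rho_s^*$ has modulus $1$. They cannot both have modulus $1$, because the non-constant orbit of $\rho_{s,\zeta}$ converges exponentially fast to $\rho_s^*$. So $\rho_s^*$ is a saddle. Its stable manifold is an invariant holomorphically immersed copy of $\CC$ containing all the $\rho_{s,\zeta}$. By the second fact it is Zariski dense in $\X_\mu$. Hence a polynomial which is constant on the uncountable set $\{\rho_{s,\zeta}:|\zeta-7|<1\}$ is constant on $\X_\mu$.

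Let $w\in F_2$ be non-trivial. If $\Tr\rho_{s,\zeta}(w)$ were independent of $(s,\zeta)$, the trace of $w$ would take a single value on the surfaces $\X_\mu$ for an open set of $\mu$, and hence on $\CC^3$. This is false, as one sees by comparing a Schottky character with the trivial one. So $\Tr\rho_{s,\zeta}(w)$ is a non-constant holomorphic function, and the parameters at which it lies in $[-2,2]$ form a closed nowhere dense set. By Baire's theorem there are parameters for which every $w\neq1$ has loxodromic image. These representations satisfy $BIP$ by Proposition~\ref{prop:bip}, and are not primitive stable by Lemma~\ref{lem:core}.

Finally, $\rho_s^*$ satisfies $BIP$ and (Q1), and is fixed by $\psi$, which has infinite order in $Out(F_2)$. Suppose that no primitive trace took the values $\pm2$ on some neighbourhood of $\rho_s^*$ in $\X_\mu$. The coordinates of the iterates $f^k$ are primitive traces, so they would form a normal family by Montel's theorem. This is impossible near a saddle fixed point. Hence $\rho_s^*$ is a limit of characters with a parabolic primitive element, and these satisfy neither $BIP$ nor (Q1).
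\end{proof}

\begin{thebibliography}{00}

\bibitem{bowditch} B.~H. Bowditch.
\newblock Markoff triples and quasifuchsian groups.
\newblock {\em Proc. London Math. Soc.} 77, 697--736, 1998.

\bibitem{cantat} S. Cantat.
\newblock Bers and H\'enon, Painlev\'e and Schr\"odinger.
\newblock {\em Duke Math. J.} 149, 411--460, 2009. Section numbers refer to arXiv:0711.1727.

\bibitem{casdagli} M. Casdagli.
\newblock Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation.
\newblock {\em Comm. Math. Phys.} 107, 295--318, 1986.

\bibitem{flechelles} B. Fl\'echelles.
\newblock Primitive stability and the Q-conditions for the rank two free group in hyperbolic $d$-space.
\newblock arXiv:2507.09771, 2025.

\bibitem{GK} J. Gilman and L. Keen.
\newblock Discreteness criteria and the hyperbolic geometry of palindromes.
\newblock {\em Conform. Geom. Dyn.} 13, 76--90, 2009.

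\bibitem{goldman} W. Goldman.
\newblock The modular group action on real $SL(2)$-characters of a one-holed torus.
\newblock {\em Geom. Topol.} 7, 443--486, 2003.

\bibitem{jorgensen} T. J\o rgensen.
\newblock Compact 3-manifolds of constant negative curvature fibering over the circle.
\newblock {\em Ann. of Math.} 106, 61--72, 1977.

\bibitem{LX} J. Lee and B. Xu.
\newblock Bowditch's Q-conditions and Minsky's primitive stability.
\newblock {\em Trans. Amer. Math. Soc.} 373, 1265--1305, 2020. arXiv:1812.04237.

\bibitem{minsky} Y. Minsky.
\newblock On dynamics of $Out(F_n)$ on $PSL(2,\CC)$ characters.
\newblock {\em Israel J. Math.} 193, 47--70, 2013.

\bibitem{palesi} F. Palesi.
\newblock Trace systoles and sink constant.
\newblock arXiv:2201.09088, 2022.

\bibitem{schlich} S. Schlich.
\newblock Bowditch representations in Gromov-hyperbolic spaces: characterizations, dynamics of $\mathrm{Out}(\mathbb F_2)$ and recognition.
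\newblock arXiv:2511.10551, 2025.

\bibitem{SW} W.~T. Scott and H.~S. Wall.
\newblock A convergence theorem for continued fractions.
\newblock {\em Trans. Amer. Math. Soc.} 47, 155--172, 1940.

\bibitem{series} C. Series.
\newblock Primitive stability and Bowditch's BQ-condition are equivalent.
\newblock arXiv:1901.01396, 2019.

\bibitem{series2} C. Series.
\newblock Primitive stability and the Bowditch conditions revisited.
\newblock arXiv:2006.10403, 2020.

\bibitem{TZZ} H. Tan, Y. Zhang and Y. Zhang.
\newblock Bowditch's conjecture for the once-punctured torus.
\newblock arXiv:2612.26701, 2026.

\bibitem{TWZ} S.~P. Tan, Y.~L. Wong and Y. Zhang.
\newblock Generalized Markoff maps and McShane's identity.
\newblock {\em Adv. Math.} 217, 761--813, 2008.

\end{thebibliography}
\end{document}
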